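\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\D}{\mathcal{D}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Borel summable transition asymptotics for Painlev\'e II]{Uniform and Borel summable transition asymptotics\\ for all Painlev\'e II transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions $u(x|s)$ of $u_{xx}=xu+2u^3$ when the variable $x$ and the Stokes multipliers $s$ vary simultaneously. Outside one compact set of complex pairs $(x,s)$, and up to a rotation, $u(x|s)$ is shown to equal the Borel sum of one of two series whose leading terms are Jacobi elliptic functions. The parameters of these series are tied to $(x,s)$ by closed formul\ae\ involving the gamma function. The remainder estimates hold to all orders, in all directions, at the poles and through both degenerations of the elliptic curve, with constants independent of $s$. For real data they extend Bothner's description of the transition between the Ablowitz-Segur and Hastings-McLeod regimes to its whole range, including all Stokes lines.
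\end{abstract}
\maketitle

\section{Introduction and statement of results}

The second Painlev\'e equation
\begin{equation}\label{PII}
u_{xx}=xu+2u^3
\end{equation}
governs the largest eigenvalues of large random matrices. For $0<\gamma\le1$, its solution with $u\sim\sqrt{\gamma}\,\mathrm{Ai}(x)$ as $x\to+\infty$ is related to the Airy kernel by $\partial_x^2\ln\det(I-\gamma K_{\mathrm{Ai}})|_{L^2(x,\infty)}=-u^2$, see \cite{TW}. As $x\to-\infty$ this solution decays if $\gamma<1$ and grows if $\gamma=1$. The limits $x\to-\infty$ and $\gamma\uparrow1$ therefore do not commute, and one needs asymptotic formul\ae\ that stay valid while the solution varies with $x$. Such formul\ae\ were found by Bothner \cite{B1}, to leading order, for real solutions and in part of the parameter range. Here we obtain them for all solutions, in all complex directions and to all orders.

Solutions will be labelled by their monodromy data. For $(x,u,p)\in\mathbb C^3$ consider the Flaschka-Newell system, written with the Pauli matrices,
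\begin{equation}\label{lax}
\psi_\lambda=A\psi,\qquad A=-\im(4\lambda^2+x+2u^2)\sigma_3-4u\lambda\sigma_2-2p\sigma_1,
\end{equation}
and put $\theta=\im(\frac43\lambda^3+x\lambda)$. We use the following facts \cite{FN,FIKN}. For $k\in\mathbb Z/6\mathbb Z$ there is a unique solution $\psi_k$ which, as $\lambda\to\infty$ in $|\arg\lambda-\frac{(2k-1)\pi}{6}|<\frac\pi2$, behaves like $\binom01e^{\theta}$ for odd $k$ and like $\binom10e^{-\theta}$ for even $k$. One has
\begin{equation}\label{stokes}
\psi_{k+1}=\psi_{k-1}+s_k\psi_k,\qquad s_{k+3}=-s_k,\qquad s=(s_1,s_2,s_3)\in\mathcal M=\{s_1-s_2+s_3+s_1s_2s_3=0\}.
\end{equation}
The $s_k$ are entire in $(x,u,p)$ and are constant along solutions of \eqref{PII} if $p=u_x$. This defines a bijection $s\leftrightarrow u(\cdot|s)$ between $\mathcal M$ and the set of all solutions of \eqref{PII}, each of which is meromorphic in $\mathbb C$. The conventions are those of \cite{B1}.

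We call $s$ real if $s_3=\bar s_1$ and $s_2\in\mathbb R$; these are the data of the real solutions. Write $\epsilon=\operatorname{sgn}\Im s_1$. For fixed real $s$ and $x\to-\infty$ there are three cases.
\begin{enumerate}
\item[(A)] If $|s_1|<1$, then $u$ oscillates with amplitude $\Oh(|x|^{-1/4})$, see \cite{AS,DZ}.
\item[(B)] If $|s_1|=1$, then $u\sim-\epsilon\sqrt{-x/2}$, see \cite{HM,DZ}.
\item[(C)] If $|s_1|>1$, then $u$ has infinitely many poles and behaves like $\sqrt{-x}$ times a cosecant, see \cite{K}.
\end{enumerate}
To describe the passage from (A) to (B), put $t=(-x)^{3/2}$, $v=-\ln(1-|s_1|^2)$ and $\varkappa=v/t$. For $0<\varkappa<\frac23\sqrt2$ define $\kk\in(0,1)$ and $V<0$ by
\begin{equation}\label{kV}
\varkappa=\frac23\sqrt{\frac2{1+\kk^2}}\Big[E'-\frac{2\kk^2}{1+\kk^2}K'\Big],\qquad V=-\frac2{3\pi}\sqrt{\frac2{1+\kk^2}}\Big[E-\frac{1-\kk^2}{1+\kk^2}K\Big],
\end{equation}
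where $K,E,K',E'$ are the complete elliptic integrals of modulus $\kk$. Let $\kk_1=\frac{1-\kk}{1+\kk}$. The main theorem of \cite{B1} (Theorem 1.10 in the arXiv version) states that
\begin{equation}\label{bothner}
u(x|s)=-\epsilon\sqrt{-\frac x2}\,\frac{1-\kk}{\sqrt{1+\kk^2}}\,\mathrm{cd}\big(2tVK(\kk_1),\kk_1\big)+\begin{cases}\Oh(t^{-1/15}),&\varkappa\le\frac23\sqrt2-\delta,\\ \Oh(1/\ln t),&\frac23\sqrt2-\frac ft\le\varkappa<\frac23\sqrt2,\end{cases}
\end{equation}
for fixed $\delta,f>0$. The same paper has an analogue for the passage from (C) to (B). The gap between the two ranges in \eqref{bothner} contains the Stokes lines, across which new terms enter the leading order. The first line is treated in \cite{B1}, and any fixed number of them, for the Airy determinant, in \cite{B2}.

\subsection{Statement of results for complex Stokes data}
We use two sets of formul\ae. Type HM is adapted to the Hastings-McLeod equilibrium $u^2=-x/2$ and type AS to the Ablowitz-Segur equilibrium $u=0$. Both depend on three complex parameters $(\omega,\xi,\eta)$, where $\omega$ is large. With $\varsigma(n)$ the sum of the odd divisors of $n$, set
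\[
Q=\xi\eta,\qquad X(Q)=1+24\sum_{n\ge1}\varsigma(n)Q^n,\qquad T=\frac c3\,\omega^3,\qquad R=TX'(Q),\qquad \nu=QR.
\]
The constants $c,j$, the branch of $\arg T$ and three functions $\rho_0,\rho_\pm$ on $\mathcal M$ are given by
\[
\begin{array}{c|cccccc}
&c&j&\arg T&\rho_0&\rho_+&\rho_-\\ \hline
\text{HM}&\frac12&1&3\arg\omega&\im s_1&1-s_1s_3&1+s_1s_2\\
\text{AS}&-1&2&3\arg\omega-\pi&1-s_1s_3&-\im s_3&\im s_1
\end{array}
\]
By \eqref{stokes}, $\rho_+\rho_-=1-\rho_0^{2/j}$, and every triple with $\rho_0\ne0$ that satisfies this relation comes from exactly one $s\in\mathcal M$. Put
\[
g_+=\frac{\sqrt{2\pi}}{\Gamma(1+\nu)}\,R^{\frac12+\nu}e^{-\nu-2TX},\qquad g_-=\frac{\sqrt{2\pi}}{\Gamma(1-\nu)}\,(e^{-\im\pi}R)^{\frac12-\nu}e^{\nu+2TX},
\]
where $\arg R=\arg T+\arg X'$ and $|\arg X'|<\frac\pi2$ in the range used below. Since $Qg_+g_-=1-e^{2\pi\im\nu}$, the equations
\begin{equation}\label{model}
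x=-c\,\omega^2X(Q),\qquad \rho_0=e^{\im\pi j\nu},\qquad \rho_+=\xi g_+,\qquad \rho_-=\eta g_-
\end{equation}
define a pair $(x,s)\in\mathbb C\times\mathcal M$. We call it the \emph{model data} of $(\omega,\xi,\eta)$. The leading terms are
\begin{align*}
\text{HM:}\qquad U_0(\xi,\eta)&=\frac12-\sum_{l\ge0}(-1)^l\Big[\frac{Q^l\xi}{1+Q^l\xi}+\frac{Q^l\eta}{1+Q^l\eta}\Big],\\
\text{AS:}\qquad U_0(\xi,\eta)&=-2\im\sum_{l\ge0}\Big[\frac{Q^l\xi}{1+Q^{2l}\xi^2}+\frac{Q^l\eta}{1+Q^{2l}\eta^2}\Big].
\end{align*}
They are the Jacobi function $\mathrm{cd}$, written in variables in which it stays regular when the elliptic curve degenerates, see \eqref{cd}. The parameters range over
\[
\mathcal K=\big\{(\xi,\eta):\ |\xi|\le2,\ |\eta|\le2,\ |\xi\eta|\le\tfrac1{23}\big\}.
\]
In $\mathcal K$ the poles of $U_0$ lie on the lines $\xi^j=-1$ and $\eta^j=-1$, and near them $1/U_0$ is holomorphic.

\begin{theo}\label{main}
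For either type there are $\varepsilon_0>0$ and functions $U_1,U_2,\dots$, meromorphic near $\mathcal K$ and holomorphic wherever $U_0$ is, with the following properties. Let $\mathcal C\subset\mathcal K$ be compact and free of poles of $U_0$. Then there are $C,T_0>0$ such that the model data \eqref{model} satisfy
\begin{equation}\label{gevrey}
\Big|\frac{u(x|s)}{\omega}-\sum_{n=0}^{N-1}\frac{U_n(\xi,\eta)}{T^n}\Big|\le\frac{C^NN!}{|T|^N}
\end{equation}
for all $N\ge1$, $(\xi,\eta)\in\mathcal C$, $|T|\ge T_0$ and $-\varepsilon_0\le\arg T\le\pi+\varepsilon_0$. The series $\mathcal B(\zeta)=\sum_{n\ge1}U_n\zeta^{n-1}/(n-1)!$ converges near $\zeta=0$ and continues analytically, with at most exponential growth, to $|\arg\zeta+\frac\pi2|\le2\varepsilon_0$. For every ray $\ell$ in this sector,
\begin{equation}\label{borel}
\frac{u(x|s)}{\omega}=U_0(\xi,\eta)+\int_\ell e^{-T\zeta}\mathcal B(\zeta)\,\dd\zeta\qquad\text{if }\ \Re(T\zeta/|\zeta|)\ge C\ \text{ on }\ell.
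\end{equation}
On compact subsets of $\mathcal K$ free of zeros of $U_0$, the same statements hold for $\omega/u(x|s)$ and the reciprocal series.
\end{theo}

The set $\mathcal K$ is the union of two fixed compact sets, one of each kind, so the theorem covers $\mathcal K$ with absolute constants. The next result says that no solution and no direction is left out. Equation \eqref{PII} has the symmetry of order six
\begin{equation}\label{rot}
\mathsf R(x,s)=\big(e^{2\pi\im/3}x,\,(-s_3,s_1,s_2)\big),\qquad u\big(\mathsf R(x,s)\big)=e^{\im\pi/3}u(x|s).
\end{equation}

\begin{theo}\label{cover}
There are absolute constants $C,d>0$ with the following property. Let $(x,s)\in\mathbb C\times\mathcal M$ and suppose that $\mathsf N=|x|^{3/2}+\ln(1+\|s\|)\ge C$. Then one of the six pairs $\mathsf R^k(x,s)$ is the model data, of type HM or AS, of a point with
\[
(\xi,\eta)\in\mathcal K,\qquad -\varepsilon_0\le\arg T\le\pi+\varepsilon_0,\qquad |T|\ge d\,\mathsf N.
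\]
Hence $u(x|s)$ is given exactly by \eqref{borel}, or by its version for $1/u$, at every $(x,s)$ outside a compact set.
\end{theo}

\begin{rem}
To apply the theorems, choose a branch of $\nu=\frac1{\im\pi j}\ln\rho_0$, solve two equations for $(\omega,Q)$ in terms of $(x,\nu)$, and read off $\xi$ and $\eta$ from \eqref{model}. Any choice that lands in the stated range may be used. The coefficients $U_n$ are determined by substitution into \eqref{PII}, see Proposition \ref{unique}. Truncation of \eqref{gevrey} at $N\approx|T|/C$ leaves an error $\Oh(e^{-d\,\mathsf N})$, with a smaller $d>0$.
\end{rem}

\begin{rem}
The form of \eqref{gevrey} is optimal. For type AS the terms linear in $\xi$ solve the linearized equation $y_{xx}=xy$. They therefore form the asymptotic series $-2\im\xi(1+\frac5{144T}+\dots)$ of the Airy function, whose coefficients are nonzero and grow factorially.
\end{rem}

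\subsection{Statement of results for the real transition}
We now return to real $s$ and $x<0$. Let
\[
\Lambda(z)=\frac{\Gamma(1+z)\,e^z}{\sqrt{2\pi}\,z^{z+1/2}},\qquad \chi=\pi tV+\arg s_1+\frac\pi2+\arg\Lambda\Big(\frac v{2\pi\im}\Big).
\]

\begin{cor}\label{cor1}
There is an absolute constant $C$ such that for all real $s$ with $0<\varkappa<\frac23\sqrt2$ and $t|V|\ge C$,
\[
\Big|u(x|s)-\sqrt{-\frac x2}\,\frac{1-\kk}{\sqrt{1+\kk^2}}\,\mathrm{cd}\Big(\frac{2\chi}{\pi}K(\kk_1),\kk_1\Big)\Big|\le\frac{C\sqrt{-x}}{t|V|}.
\]
\end{cor}

For $\varkappa\le\frac23\sqrt2-\delta$ the error is $\Oh(t^{-2/3})$, in place of $\Oh(t^{-1/15})$ in \eqref{bothner}. If $s_2$ is bounded and $v$ is large, then $\chi=\pi tV+\frac\pi2(1+\epsilon)+\Oh(1/v)$, which is the phase in \eqref{bothner}.

The rest of the range is covered by type HM. For an integer $n\ge0$ let $\omega_n>0$ and $Q_n\in[0,\frac1{25}]$ solve $x=-\frac12\omega^2X(Q)$ and $\nu=n$, as long as such a solution exists. Let $T_n$ and $\Theta_n>0$ be the corresponding values of $T$ and $g_+$, and put $\Theta_{-1}=0$.

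\begin{cor}\label{cor2}
Let $s$ be real with $s_2$ in a bounded set, let $t$ be large, and suppose that $\Theta_{n-1}\le\big|1-|s_1|^2\big|\le\Theta_n$. Put $\xi=(1-|s_1|^2)/\Theta_n$ and $\eta=Q_n/\xi$, with $\eta=0$ if $n=0$. Then for every $N\ge1$, uniformly in $n$ and $s$,
\[
u(x|s)=-\epsilon(-1)^n\omega_n\Big(\sum_{l=0}^{N-1}\frac{U_l(\xi,\eta)}{T_n^{\,l}}+\Oh\big(t^{-N}\big)\Big)
\]
as long as $\xi$ and $\eta$ stay away from $-1$. Near $\xi=-1$ or $\eta=-1$ the reciprocal expansion holds for $1/u$. For some $\varkappa_0<\frac23\sqrt2$ these ranges cover all of $\big|1-|s_1|^2\big|\le e^{-\varkappa_0t}$.
\end{cor}

This one statement includes the regular transition ($\xi>0$), the singular transition ($\xi<0$) and case (B) ($\xi=0$). The successive changes of behavior occur at the thresholds $\Theta_n$, for $n$ up to a multiple of $t$. For fixed $n$ one has $\Theta_n\sim\frac{\sqrt{2\pi}}{n!}(8\sqrt2\,t)^{n+1/2}e^{-\frac23\sqrt2t}$. For $n=0$ the leading term is $-\epsilon\sqrt{-x/2}\,\frac{1-\xi}{1+\xi}$, in agreement with \cite[Theorem 1.13]{B1}.

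\subsection{Related work and outline of paper}
Elliptic asymptotics go back to Boutroux \cite{Bo}. For \emph{fixed} $s$, the leading behavior of $u(x|s)$ in every direction is due to Kapaev \cite{K}, see also \cite{IK,FIKN}. It is elliptic in six open sectors and trigonometric on the rays between them. The gamma functions in \eqref{model} are those of his connection formul\ae. Expansions on the six rays, for fixed generic $s$, are developed in \cite{ILTZ}. Formal two-parameter transseries and their Stokes data are studied in \cite{BSSV}, and Borel summability of the zero-parameter formal solutions is proved in \cite{ALM}. For a varying solution the closest works are \cite{B1,B2} and, for the Airy determinant, \cite{BB}. To our knowledge none of these gives an expansion beyond leading order that is uniform in $s$, or a representation like \eqref{borel}.

Several ideas below are borrowed. Computing Stokes multipliers by the WKB method is the isomonodromy method \cite{FIKN}. Organizing this computation by the strips of a quadratic differential comes from \cite{GMN,BS}. Treating exponentials as independent variables, here $\xi$ and $\eta$, is the transasymptotic point of view of \cite{CC}. No Riemann-Hilbert parametrices are needed. The steps are as follows.
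\begin{enumerate}
\item After the preparations of Section \ref{sec2}, Section \ref{sec3} computes $s$ to leading order for $Q\ne0$, along paths that avoid all turning points.
\item Section \ref{sec4} passes to $Q=0$ by the maximum principle. This replaces the analysis of coalescing turning points, once we know that the zeros of $\rho_\pm$ cancel the poles of the gamma functions.
\item Section \ref{sec5} shows that the model data of neighboring sectors differ by exponentially small terms. All higher orders then follow from the Ramis-Sibuya theorem.
\item Section \ref{sec6} proves Theorem \ref{cover} and Section \ref{sec7} the corollaries. Two appendices contain the elliptic identities and one numerical inequality.
\end{enumerate}

\section{Preliminary steps}\label{sec2}

We write $\zz=(\omega,\xi,\eta)$ and measure distances in the coordinates $(\ln\omega,\xi,\eta)$. An estimate holds \emph{near} a point if it holds uniformly for $(\arg T,\xi,\eta)$ in a fixed neighborhood of that point and all large $|T|$. The letters $C$ and $d$ denote positive constants that may change from line to line. Put
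\[
L=\ln Q,\qquad \phi(L)=2X+LQX',\qquad S=T\phi=\nu L-\tfrac23\omega x,\qquad \D=\xi\partial_\xi-\eta\partial_\eta.
\]
With the branches $\ln\nu=\ln R+L$ and $\ln(-\nu)=\ln R+L-\im\pi$ we have
\begin{equation}\label{gLambda}
g_\pm=Q^{-1/2}e^{\mp S}/\Lambda(\pm\nu).
\end{equation}
By Lemma \ref{num} we can fix a small $\varepsilon>0$ such that, for $|Q|\le e^\varepsilon/23$,
\begin{equation}\label{pos}
\Big|\frac{X'}{24}-1\Big|<\frac12,\qquad\Big|\frac{QX''}{X'}\Big|<\frac12,\qquad \Re(e^{\im y}\phi)\ge\frac1{100}\quad\text{if }|y|\le\varepsilon,\ |\Im L|\le\pi+2\varepsilon.
\end{equation}
In particular $\Im L+\arg X'$ is an increasing function of $\Im L$, with derivative at least $\frac12$, and it equals $\Im L$ at the multiples of $\pi$. We work in the region
\[
\mathcal W=\{-\varepsilon<\arg T<\pi+\varepsilon,\ \ |\xi|<3,\ |\eta|<3,\ \ |Q|<e^\varepsilon/23\}.
\]
Its part with $|\xi|,|\eta|<\frac12$ is denoted by $\mathcal W_0$; there $U_0$ has no poles.

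\subsection{The frozen equation}
The eigenvalues $\pm\mu$ of $A$ satisfy
\[
\mu^2=4H-(4\lambda^2+x)^2,\qquad H=p^2-xu^2-u^4.
\]
The \emph{real configuration} is the case $x=-a^2-b^2$, $H=a^2b^2$, with $a=M-m$, $b=M+m$ and $0<m<M$. Then $\mu^2=-16(\lambda^2-m^2)(\lambda^2-M^2)$. With $\kk=m/M$, so that $\kk_1=a/b$, put
\begin{equation}\label{IJ}
\begin{aligned}
I&=2\int_m^M|\mu|\,\dd\lambda=\tfrac83M^3\big[(1+\kk^2)E'-2\kk^2K'\big],\\
J&=\int_{-m}^m|\mu|\,\dd\lambda=\tfrac83M^3\big[(1+\kk^2)E-(1-\kk^2)K\big].
\end{aligned}
\end{equation}
In the notation of \eqref{kV}, $I=t\varkappa$ and $J=-\pi tV$. We attach parameters to the real configuration by the first two columns of
\begin{equation}\label{dict}
\begin{array}{lllll}
\text{HM:}&\omega=\pi M/K,&L=-\pi K'/K,&\pi\nu=J,&S=I,\\
\text{AS:}&\omega=\im\pi M/K',\quad&L=-2\pi K/K',\quad&2\pi\nu=\im I,\quad&S=\im J.
\end{array}
\end{equation}
Appendix \ref{appA} verifies the last two columns, as well as $x=-c\omega^2X(Q)$ and
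\begin{equation}\label{cd}
\omega\,U_0\big(e^{L/2-\omega w},e^{L/2+\omega w}\big)=a\,\mathrm{cd}(bw,\kk_1).
\end{equation}
The right side solves the frozen equation $u_{ww}=xu+2u^3$ with energy $H$. Define
\[
\Phi(\omega,\xi,\eta)=(x,u,p)=\big(-c\omega^2X,\ \omega U_0,\ -\omega^2\D U_0\big),
\]
and let $\hat s(\zz)$ be the Stokes data of \eqref{lax} at $\Phi(\zz)$. By analytic continuation, $\Phi$ carries $-\omega\D$ to the frozen vector field $p\partial_u+(xu+2u^3)\partial_p$, and $H$ depends only on $(\omega,Q)$. We shall prove that $\hat s$ is close to the model data.

\begin{lem}\label{coord}
Let $\omega\ne0$ and $|Q|<1$. Both $(x,H)$ and $(x,\nu)$ are local coordinates in the $(\omega,Q)$-plane, and
\begin{equation}\label{dS}
\dd S=L\,\dd\nu-\omega\,\dd x.
\end{equation}
The zeros of $\mu^2$ are simple if $Q\ne0$. The map $\Phi$ is locally biholomorphic away from the poles of $U_0$.
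\end{lem}

\begin{proof}
Let $\vartheta_2,\vartheta_3$ be the theta constants of nome $Q$. The quotient $\vartheta_2^4/\vartheta_3^4$ omits the value $1$, vanishes only at $Q=0$, and has no critical point. So $\omega^2\vartheta_3^4$ and $\omega^2\vartheta_2^4$ are local coordinates and are never equal, and hence their sum and product are local coordinates. By \eqref{thetas} these are constant multiples of $x$ and of $H-x^2/4$ (HM) or $H$ (AS). The same formula gives the claim on $\mu^2$. At fixed $x$ we have $\partial_HI=K'/M$ and $\partial_HJ=-K/M$, so $\partial_H\nu=-1/(j\omega)\ne0$. Differentiating $x=-c\omega^2X$ gives $3\nu\,\dd L=2x\,\dd\omega-\omega\,\dd x$, which is \eqref{dS}.

Off $\xi=\eta=0$, the map $\zz\mapsto(\omega,Q)$ is a submersion whose fibers are tangent to $\D$. The image of $\D$ does not vanish, since $U_0$ is not constant on any nontrivial orbit of $\D$. At $\xi=\eta=0$ the linear part of $(U_0,\D U_0)$ is a nonzero multiple of $(\xi+\eta,\xi-\eta)$.
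\end{proof}

We may thus regard $\omega,Q,R,S,g_\pm$ as functions of $(x,\nu)$. By homogeneity, changing $\nu$ by $\Oh(1)$ and $x$ by $\Oh(1/\omega)$ changes $\ln\omega$ and $Q$ by $\Oh(1/T)$.

\subsection{Two flows}
By \eqref{gLambda} and \eqref{dS}, $\partial_x\ln g_\pm=\pm\omega+\frac12\partial_x\ln R$. So the model value of $s$ is preserved by the \emph{model flow}
\begin{equation}\label{mflow}
\frac{\dd\nu}{\dd x}=0,\qquad\frac{\dd\xi}{\dd x}=-\big(\omega+\tfrac12\partial_x\ln R\big)\xi,\qquad\frac{\dd\eta}{\dd x}=\big(\omega-\tfrac12\partial_x\ln R\big)\eta.
\end{equation}
With dots denoting $Q\,\dd/\dd Q$, the derivative along this flow is
\begin{equation}\label{nabla}
\nabla=-\omega\D+\frac{\omega}{T(2X\ddot X-3\dot X^2)}\Big(\frac{\dot X}2(\xi\partial_\xi+\eta\partial_\eta)-\frac{\ddot X}3\,\omega\partial_\omega\Big).
\end{equation}
The \emph{Painlev\'e flow} is the pull-back by $\Phi$ of $\partial_x+p\partial_u+(xu+2u^3)\partial_p$. It preserves $\hat s$. By Lemma \ref{coord} and homogeneity, both vector fields equal $\omega(-\D+\Oh(1/T))$ in our coordinates. Hence both flows, started at $(\omega_0,\xi_0,\eta_0)$ and evaluated at $x=x_0+w/\omega_0$, satisfy
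\begin{equation}\label{flow}
\omega=\omega_0\big(1+\Oh(T^{-1})\big),\qquad\xi=\xi_0e^{-w}+\Oh(T^{-1}),\qquad\eta=\eta_0e^{w}+\Oh(T^{-1})
\end{equation}
along any fixed path in the $w$-plane. For the Painlev\'e flow the path must avoid the poles of $U_0(\xi_0e^{-w},\eta_0e^w)$.

\subsection{Symmetries}
The substitutions $\psi(\lambda)\mapsto\psi(e^{2\pi\im/3}\lambda)$ and $\psi\mapsto\sigma_3\psi$ in \eqref{lax} together give \eqref{rot}. Note that $\mathsf R^3$ maps $(x,s,u)$ to $(x,-s,-u)$. Since $U_0$ is symmetric, $\mathsf R$ acts on the points $\Phi(\zz)$ by
\begin{equation}\label{rotz}
(\omega,\xi,\eta)\mapsto(e^{\im\pi/3}\omega,\eta,\xi).
\end{equation}
The substitution $\psi(\lambda)\mapsto\sigma_1\overline{\psi(\bar\lambda)}$ gives the symmetry $\mathsf C(x,s)=(\bar x,(\bar s_3,\bar s_2,\bar s_1))$, $u\mapsto\bar u$. The \emph{mirror symmetry} is $\mathsf{RC}$ for type HM and $\mathsf C$ for type AS. In both cases it acts by
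\[
\rho_0\mapsto\bar\rho_0,\quad\rho_\pm\mapsto\bar\rho_\mp;\qquad (T,\xi,\eta)\mapsto(e^{\im\pi}\bar T,\bar\eta,\bar\xi),\quad\nu\mapsto-\bar\nu,\quad g_\pm\mapsto\bar g_\mp.
\]
It preserves $\mathcal W$ and commutes with $\Phi$ and with \eqref{model}.

\section{Analysis of the linear system for $Q\neq0$}\label{sec3}

\subsection{Trajectories}
Let $|\alpha|<\frac\pi2$. A \emph{trajectory of phase} $\alpha$ is a maximal curve, avoiding the zeros of $\mu^2$, on which $e^{\im\alpha}\mu\,\dd\lambda$ is real. We use the following standard facts about polynomial quadratic differentials \cite{St}, \cite[Sections 3 and 4]{BS}.
\begin{itemize}
\item Each end of a trajectory tends to a zero, or tends to infinity in one of the directions $\arg\lambda=\frac{(2k-1)\pi}6-\frac\alpha3$. We denote these directions by $\infty_k$.
\item A trajectory with both ends at infinity persists, with the same ends, under small changes of $(x,H,\alpha)$.
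\item If the four zeros are simple and no trajectory joins two of them, then the trajectories issuing from the zeros cut the plane into six half-planes and three strips, in the flat coordinate $\int\mu\,\dd\lambda$. Each strip has one zero on each side. Its width is $|\Im e^{\im\alpha}\int\mu\,\dd\lambda|$, the integral being taken across the strip between these zeros.
\end{itemize}
Let $\mathcal E$ be the set of $(\alpha,\arg T,L)$ such that, with $\beta=\alpha+\arg T$,
\[
|\alpha|<\tfrac\pi2,\qquad|\beta-\tfrac\pi2|<\varepsilon,\qquad|Q|<e^\varepsilon/23,\qquad|\beta+\Im L+\arg X'|<\tfrac\pi2.
\]
By \eqref{pos} and the sentence after it, $\mathcal E$ is connected and $|\Im L|\le\pi+2\varepsilon$ on $\mathcal E$. Therefore
\begin{equation}\label{widths}
\Re(e^{\im\alpha}\nu)>0,\qquad\Im(e^{\im\alpha}S)>0,\qquad|\arg\nu|<\pi\qquad\text{on }\mathcal E.
\end{equation}
The set $\mathcal E$ contains real configurations, with $\alpha>0$ for type HM and $\alpha<0$ for type AS.

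\begin{lem}\label{traj}
At every point of $\mathcal E$ there is a trajectory of phase $\alpha$ joining $\infty_{-1}$ to $\infty_2$. There is also one joining $\infty_0$ to $\infty_2$ (type HM) or $\infty_{-1}$ to $\infty_1$ (type AS). They are deformations of trajectories of the real configuration which meet the real axis only once, at $0$ and in $(m,M)$ respectively.
\end{lem}

\begin{proof}
Start with the real configuration and $0<\alpha<\frac\pi2$. In the flat coordinate, the upper half-plane is an unbounded polygon with four corners of angle $\frac{3\pi}2$. A straight ray leaving its boundary cannot return to it, since it would cut off a bounded polygon with at most two angles less than $\pi$. So a trajectory that leaves the real axis at an angle $y\in(0,\pi)$, at a point with $l$ zeros to its right, stays in the upper half-plane and tends to infinity. As $\arg\mu+\arg\dd\lambda$ is constant along it, its final direction is $\frac{l\pi}6+\frac y3$. The lower half-plane is symmetric. At a point of $(m,M)$ we have $l=1$, and the angles are $\pi-\alpha$ upwards and $\alpha$ downwards. At $0$ we have $l=2$, and the angles are $\frac\pi2\mp\alpha$. This gives the two trajectories for type HM. Complex conjugation gives those for $\alpha<0$ and type AS. Adding the image of the second trajectory under $\lambda\mapsto-\lambda$, we have three trajectories that separate the four zeros from each other.

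Now move along a path in $\mathcal E$, with $|\omega|=1$. The existence of three such trajectories is an open condition. While they exist, no trajectory joins two zeros, so they lie in the three strips. The arcs that cross these strips are deformations of $[m,M]$, $[-m,m]$ and $[-M,-m]$. By \eqref{dict} the widths are fixed positive multiples of $\Re(e^{\im\alpha}\nu)$ and $\Im(e^{\im\alpha}S)$. By \eqref{widths} they are bounded below along the path.

Suppose the trajectories exist up to, but not including, some point of the path. The midpoints of the straight arcs crossing the strips stay at bounded flat distance from the zeros, so they converge along a subsequence. The trajectories through them keep a fixed distance from the zeros. Hence so do the trajectories through the limit points, which therefore have both ends at infinity. By persistence they are deformations of the earlier ones. So the three trajectories exist along the whole path.
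\end{proof}

\subsection{Leading order of the Stokes multipliers}
Define $C_{k,l}$ by $\psi_k\equiv C_{k,l}\psi_{l+1}$ modulo $\psi_l$. By \eqref{stokes},
\[
C_{0,2}=-s_1,\qquad C_{-1,2}=1-s_1s_3,\qquad C_{-1,1}=s_3.
\]

\begin{lem}\label{wkb}
Suppose that at some point, not a pole of $U_0$, there is a trajectory $\Sigma$ of phase $\alpha$ from $\infty_k$ to $\infty_l$. Choose the branch of $\mu$ with $e^{\im\alpha}\mu\,\dd\lambda>0$ on $\Sigma$. Then near that point
\[
C_{k,l}=h\,\exp\Big(\int_\Sigma^{\mathrm{reg}}\mu\,\dd\lambda\Big)\big(1+\Oh(T^{-1})\big).
\]
Here $h\ne0$ is a holomorphic function of $(\xi,\eta)$, and $\mathrm{reg}$ means that the terms $\pm\theta$ are subtracted at both ends.
\end{lem}

\begin{proof}
Put $\lambda=|\omega|z$. The system becomes $\psi_z=|\omega|^3A\psi$, with $A$ evaluated at $\omega/|\omega|$. Parametrize $\Sigma$ by arc length $y$. Then $\Re(\mu z_y)\ge d(1+|z|^2)$, and this persists on the same curve for nearby parameters. The projector $P=\frac12(1+A/\mu)$ tends to a coordinate projector at each end, and $P_y=\Oh((1+|z|)^{-2})$. Solve $G_y=[P_y,P]G$ with $G(-\infty)=1$. Then $G^{-1}PG$ is constant, and $G^{-1}G_y$ is off-diagonal and $\Oh((1+|z|)^{-2})$. The limit $G(+\infty)$ maps the leading vector of $\psi_k$ to a multiple $h$ of the leading vector of $\psi_{l+1}$. This number is holomorphic in $(x,u,p)$ and invariant under scaling, so it depends only on $(\xi,\eta)$.

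Substitute $\psi=\exp(|\omega|^3\int\mu\,\dd z)\,Gf$. The components of $f$ in the range and the kernel of $P(-\infty)$ satisfy
\[
f_1'=b_1f_2,\qquad f_2'=-2|\omega|^3\mu z_yf_2+b_2f_1,\qquad b_1,b_2=\Oh\big((1+|z|)^{-2}\big).
\]
Integrate both equations from $-\infty$, with $f(-\infty)=(1,0)$. The second gives $\sup|f_2|\le C|T|^{-1}\sup|f_1|$ and $f_2\to0$ at both ends. Iteration then gives $f_1=1+\Oh(T^{-1})$. The solution so obtained decays at $\infty_k$, so it is a multiple of $\psi_k$. Since $\pm\mu=\theta'+\Oh(\lambda^{-2})$ and $\psi_l$ decays at $\infty_l$, comparing the two ends proves the claim.
\end{proof}

Call a point of $\mathcal W_0$ with $Q\ne0$ \emph{positive} if $(\alpha,\arg T,L)\in\mathcal E$ for some $\alpha$ and some branch $L$. This is an open condition. For any point of $\mathcal W_0$ with $Q\ne0$ we can choose $\beta$ with $|\beta-\frac\pi2|<\varepsilon$, $|\beta-\arg T|<\frac\pi2$ and $\Re(e^{\im\beta}QX')\ne0$. The mirror symmetry, with $\beta\mapsto\pi-\beta$, reverses the sign of this real part. So either the point or its mirror image is positive. We write $\hat\rho_0,\hat\rho_\pm$ for the values of $\rho_0,\rho_\pm$ at $\hat s$.

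\begin{prop}\label{generic}
Near a positive point,
\[
\hat\rho_0=h_0\,e^{\im\pi j\nu}\big(1+\Oh(T^{-1})\big),\qquad\hat\rho_+=h_+\,e^{-S}\big(1+\Oh(T^{-1})\big),
\]
where $h_0,h_+$ are holomorphic nonvanishing functions of $(\xi,\eta)$. Both equal $1$ if $\xi=\eta=e^{L/2}$.
\end{prop}

\begin{proof}
Lemmas \ref{traj} and \ref{wkb} apply. The exponents are analytic, so it suffices to find them in the real configuration. Let $F(\lambda)=4\im\int_M^\lambda\sqrt{(z^2-m^2)(z^2-M^2)}\,\dd z$ on $\mathbb C\setminus[-M,M]$, with the root positive for $z>M$. Its boundary values satisfy $F_++F_-=0$ on $(m,M)$ and $F_+-F_-=I$ on $(-m,m)$, and $F(-M)=\im J$. Hence $F-\frac\im2J$ is odd and $F=\theta+\frac\im2J+\Oh(\lambda^{-1})$. On the trajectory from $\infty_{-1}$ to $\infty_2$ we have $\mu=F'$, and the regularized integral is $-I$. On the one from $\infty_0$ to $\infty_2$ we have $\mu=-F'$ below the real axis and $\mu=F'$ above it, and the regularized integral is $\im J$.

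If $\xi=\eta=e^{L/2}$, then $p=0$ and $u$ is the continuation of $a$, by \eqref{cd}. In this case
\[
A=\mu\,e^{\im\varphi\sigma_1/2}\sigma_3e^{-\im\varphi\sigma_1/2},\qquad e^{2\im\varphi}=\frac{(\lambda-m)(\lambda+M)}{(\lambda-M)(\lambda+m)}.
\]
So $G(+\infty)=e^{\im\Delta\varphi\,\sigma_1/2}$, where $\Delta\varphi\in\pi\mathbb Z$ is the increment of $\varphi$ along $\Sigma$. This integer multiple of $\pi$ is constant under deformation. In the real configuration, $\Delta\varphi=0$ from $\infty_{-1}$ to $\infty_2$ and $\Delta\varphi=\pi$ from $\infty_0$ to $\infty_2$. So $h=1$ and $h=\im$ respectively. Up to factors $1+\Oh(T^{-1})$ we have found
\[
1-s_1s_3=e^{-I},\qquad\im s_1=e^{\im J},\qquad-\im s_3=e^{-\im J},
\]
the third by complex conjugation of the second. Now use \eqref{dict}.
\end{proof}

\section{Extension across $Q=0$}\label{sec4}

\subsection{Exact parameters}

\begin{lem}\label{nuhat}
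There is a holomorphic function $\nu_1(\xi,\eta)$ on $\mathcal W_0$, vanishing for $\xi=\eta$, such that on compact subsets of $\mathcal W_0$ and for large $|T|$,
\[
\hat\rho_0=e^{\im\pi j\hat\nu},\qquad\hat\nu=\nu+\nu_1+\Oh(T^{-1}),
\]
with $\hat\nu$ holomorphic.
\end{lem}

\begin{proof}
The function $\hat\rho_0e^{-\im\pi j\nu}$ is holomorphic. By Proposition \ref{generic} and the mirror symmetry it equals $h_0+\Oh(T^{-1})$ near every point with $Q\ne0$, where $h_0\ne0$. Being the limit as $|T|\to\infty$, the function $h_0$ is single-valued and independent of $\arg T$. Every point of $\mathcal W_0$ is interior to a closed bidisc in $\mathcal W_0$ centered at $\xi=\eta=0$, and $Q\ne0$ on its distinguished boundary. By the maximum principle, $h_0$ extends holomorphically and the estimate holds near every point of $\mathcal W_0$.

We have $h_0=1$ on an open part of the diagonal $\xi=\eta$, hence on all of it. The zero set of $h_0$ lies in the two axes and has pure dimension one. It misses the origin, so it is empty. The domain of $(\xi,\eta)$ is star-shaped, so we can take the logarithm that vanishes at the origin.
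\end{proof}

Let $(\hat\omega,\hat Q)$ be the point near $(\omega,Q)$ with coordinates $(x,\hat\nu)$, and put
\[
\hat\xi=\hat\rho_+/g_+(x,\hat\nu),\qquad\hat\eta=\hat\rho_-/g_-(x,\hat\nu).
\]
These functions are meromorphic, and $\hat\xi\hat\eta=\hat Q$. Where they are holomorphic, the model data of $\hat\zz=(\hat\omega,\hat\xi,\hat\eta)$ are $(x,\hat s(\zz))$. The construction commutes with the mirror symmetry, and $\hat\omega/\omega-1$ and $\hat Q-Q$ are $\Oh(T^{-1})$.

\begin{lem}\label{offaxes}
Near every point of $\mathcal W_0$ with $Q\ne0$ we have $\hat\xi=\xi+\Oh(T^{-1})$ and $\hat\eta=\eta+\Oh(T^{-1})$.
\end{lem}

\begin{proof}
By the mirror symmetry we may assume that the point is positive, with branch $L$. It suffices to treat $\hat\xi$. Suppose first that $\xi=\eta=e^{L/2}$. Then $\hat\nu=\nu+\Oh(T^{-1})$. By \eqref{widths}, Stirling's formula applies in \eqref{gLambda}, and with \eqref{dS} it gives $g_+(x,\hat\nu)=e^{-L/2-S}(1+\Oh(T^{-1}))$. By Proposition \ref{generic}, $\hat\xi=\xi(1+\Oh(T^{-1}))$.

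In general write $\xi=e^{L/2+w_0}$ and $\eta=e^{L/2-w_0}$. Follow the Painlev\'e flow along the segment from $w=0$ to $w=w_0$, on which we remain in $\mathcal W_0$. By \eqref{flow} and Rouch\'e's theorem we reach a point of the first kind at some $w=w_0+\Oh(T^{-1})$. On the way $\hat s$ and $\hat\nu$ are constant, so $\hat\xi$ obeys the linear equation in \eqref{mflow}. Thus $\xi$ and $\hat\xi$ are both multiplied by $e^{-w_0}(1+\Oh(T^{-1}))$.
\end{proof}

\subsection{Cancellation of the poles of the gamma functions}

\begin{lem}\label{cancel}
Let $0<\varepsilon'<\varepsilon$. There is $\delta>0$ such that $\hat\xi$ and $\hat\eta$ are holomorphic for $|\xi|,|\eta|<\frac32\delta$, $-\varepsilon'<\arg T<\pi+\varepsilon'$ and large $|T|$.
\end{lem}

\begin{proof}
By the mirror symmetry it suffices to treat $\hat\eta$, whose only possible poles come from $\Gamma(1-\hat\nu)$. We must show that $\dd\hat\nu\ne0$ and $\hat\rho_-=0$ on $\{\hat\nu=n\}$, for every integer $n\ge1$. Since $\nu_1(0,0)=0$, we can choose $\delta$ small and $T_1$ large so that $|\hat\nu-\nu|<\frac1{10}$ for $|\xi|,|\eta|\le3\delta$ and $|T|>T_1$. Consider the connected set
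\[
\mathcal N_n=\big\{(T,w):\ |T|>T_1,\ -\varepsilon'<\arg T<\pi+\varepsilon',\ |n/24T|^{1/2}e^{|\Re w|}<2\delta\big\}.
\]
For $(T,w)\in\mathcal N_n$ and $|z-n|\le\frac12$, let $q=(z/24T)^{1/2}(1+\Oh(\delta^2))$ solve $Tq^2X'(q^2)=z$, and put $(\xi,\eta)=(qe^{-w},qe^w)$. Then $|\xi|,|\eta|<3\delta$ and $\nu=z$. By Rouch\'e's theorem, $\hat\nu-n$ has exactly one zero $z$ in this disc, and it is simple. We obtain a holomorphic map from $\mathcal N_n$ to $\{\hat\nu=n\}$, and $\dd\hat\nu\ne0$ on its image. The image contains every point with $\hat\nu=n$ and $|\xi|,|\eta|<\frac32\delta$, because $|\nu-n|<\frac1{10}$ at such a point.

On the image $\hat\rho_+\hat\rho_-=1-e^{2\pi\im n}=0$. As $\mathcal N_n$ is connected, it is enough to find one point of $\mathcal N_n$ at which $\hat\rho_+\ne0$. Fix $w$ and let $|T|\to\infty$. Then $q\to0$ and $z\to n$. By continuity we can choose $\arg T$ so that $x<0$. Then $\arg T\to0$ for type HM and $\arg T\to\frac\pi2$ for type AS. If $\hat\rho_+=0$, then $\psi=\psi_{-1}$ is a multiple of $\psi_2$ (HM) or of $\psi_1$ (AS). In each case we exclude this by a monotone quantity.

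\emph{Type HM.} Take $w=0$. Then $p=0$ and $u=\sqrt{-x/2}\,(1-4q+\Oh(q^2))$ with $\arg q\to0$. So $x+2(\Re u)^2<0$. On $\lambda=\im y$ the system reads $\psi_y=[(x+2u^2-4y^2)\sigma_3+4uy\sigma_2]\psi$. Hence
\[
\frac{\dd}{\dd y}\langle\sigma_3\psi,\psi\rangle\le2\big(x+2\Re(u^2)-4y^2+4|y\,\Im u|\big)|\psi|^2\le2\big(x+2(\Re u)^2\big)|\psi|^2<0.
\]
So $\psi$ cannot decay at both ends of the imaginary axis.

\emph{Type AS.} Take $w=\frac{\im\pi}2$. Then $\eta=-\xi$, so $u=0$, and $p=4xq(1+o(1))$ with $\arg q\to-\frac\pi4$. Use the curve
\[
\lambda(y)=\frac{\sqrt{-x}}2\Big(y+\im(y-1)\sqrt{\frac{y+2}{3y}}\Big),\qquad y>0.
\]
It runs from the direction $-\frac\pi2$ to the direction $\frac\pi6$. On it $\Im\theta$ is constant and $0<\arg\lambda_y<\frac\pi2$. Since $A=-\theta'\sigma_3-2p\sigma_1$,
\[
\frac{\dd}{\dd y}\langle\sigma_1\psi,\psi\rangle=-4\Re(p\lambda_y)\,|\psi|^2>0.
\]
Again $\psi$ cannot decay at both ends.
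\end{proof}

\subsection{Uniform leading order asymptotics}

\begin{prop}\label{direct}
Near every point of $\mathcal W$ that is not a pole of $U_0$ there is a holomorphic map $\zz\mapsto\hat\zz=\zz+\Oh(T^{-1})$ such that the model data of $\hat\zz$ are $(x,\hat s(\zz))$.
\end{prop}

\begin{proof}
For points of $\mathcal W_0$ with $Q\ne0$ this is Lemma \ref{offaxes}. Near $\xi=\eta=0$, apply the maximum principle to $\hat\xi-\xi$ and $\hat\eta-\eta$ on the bidisc $|\xi|,|\eta|\le\delta$. These functions are holomorphic by Lemma \ref{cancel}, and they are $\Oh(T^{-1})$ on the torus $|\xi|=|\eta|=\delta$ by Lemma \ref{offaxes}. Any other point can be moved into one of these two regions by $(\xi,\eta)\mapsto(\xi e^{-w},\eta e^w)$, along a path that avoids the poles. Follow the Painlev\'e flow along that path, apply the map already constructed, and return to the original $x$ by the model flow. The estimate follows from \eqref{flow}.
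\end{proof}

Let $\mathcal U(T,\xi,\eta)=u(x|s)/\omega$, where $(x,s)$ are the model data of $(\omega,\xi,\eta)$.

\begin{prop}\label{leading}
Near every point of $\mathcal W$ with $U_0\ne\infty$, the function $\mathcal U$ is holomorphic and equals $U_0+\Oh(T^{-1})$. Near every point with $U_0\ne0$, the function $1/\mathcal U$ is holomorphic and equals $1/U_0+\Oh(T^{-1})$.
\end{prop}

\begin{proof}
The map in Proposition \ref{direct} is within $\Oh(T^{-1})$ of the identity on balls of fixed radius. So it has a holomorphic inverse $\zz\mapsto\check\zz=\zz+\Oh(T^{-1})$ on smaller balls. The solution with initial data $\Phi(\check\zz)$ has Stokes data $s$, so it is $u(\cdot|s)$. This proves the first claim, and the second one away from the poles.

At a pole $(\xi_0,\eta_0)$, the function $U_0(\xi_0e^{-w},\eta_0e^w)$ has a simple pole of residue $\pm1$ at $w=0$, and no other pole or zero in a small disc $|w|\le r$. Let $y(w)=u(x+w/\omega|s)/\omega$. By the first claim and \eqref{flow} for the model flow, near this point $y(w)=U_0(\xi e^{-w},\eta e^w)+\Oh(T^{-1})$ on $|w|=r$, and there $y$ is holomorphic in the parameters. By \eqref{PII}, at any pole $w_*$ of $y$ we have $y^2=(w-w_*)^{-2}+\Oh(1)$. Hence $\frac1{2\pi\im}\oint wy^2\,\dd w$ is the number of poles in the disc, and it equals $1$ for large $|T|$. By the argument principle $y$ has no zero in the disc. Cauchy's formula for $1/y(0)$ finishes the proof.
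\end{proof}

\section{Borel summation -- proof of Theorem \ref{main}}\label{sec5}

\subsection{The Stokes jump}
Stirling's formula and the reflection formula give $|\Gamma(1+\nu)|^{-1}\le C|e^{\nu-\nu\ln\nu}|$ for all $\nu$, with the principal logarithm. So $|g_+|\le C|R|^{1/2}e^{-\Re S}$, where $L$ is the branch with $|\arg T+\Im L+\arg X'|\le\pi$. If $|\arg T|\le\varepsilon$, this branch has $|\Im L|\le\pi+2\varepsilon$. By \eqref{pos} and the mirror symmetry, for $|T|$ large,
\begin{equation}\label{gbound}
|g_\pm|\le e^{C|T|}\quad\text{in }\mathcal W,\qquad\qquad|g_+|\le e^{-d|T|}\quad\text{if in addition }|\arg T|\le\varepsilon.
\end{equation}
Cauchy's estimate in $\nu$ then shows, near points with $|\arg T|<\varepsilon$, that
\begin{equation}\label{gshift}
g_+(x,\nu')=g_+(x,\nu)\big(1+\Oh(e^{-d|T|})\big)\qquad\text{whenever}\quad\nu'-\nu=\Oh\big(g_+(x,\nu)\big).
\end{equation}

\begin{lem}\label{jump}
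Near every point of $\mathcal W$ with $|\arg T|<\varepsilon$ and $U_0\ne\infty$,
\[
\mathcal U(T,\xi,\eta)-\mathcal U(e^{\im\pi}T,\eta,\xi)=\Oh(e^{-d|T|}).
\]
The same holds for $1/\mathcal U$ near points with $U_0\ne0$.
\end{lem}

\begin{proof}
Let $(x,s)$ be the model data. By continuity we may assume that $\rho_+\ne0$. From \eqref{stokes} and \eqref{rot} one checks, for both types, that the rotated Stokes data $(-s_3,s_1,s_2)$ have
\[
\rho_0^{\mathsf R}=(1-\rho_+^j)/\rho_0,\qquad\rho_-^{\mathsf R}=\rho_+.
\]
Define
\[
\nu^\flat=\nu-\frac{\ln(1-\rho_+^j)}{\im\pi j},\qquad\xi^\flat=\frac{\rho_+}{g_+(x,\nu^\flat)},\qquad\eta^\flat=\frac{Q^\flat}{\xi^\flat},
\]
where $(\omega^\flat,Q^\flat)$ has the coordinates $(x,\nu^\flat)$. The substitution \eqref{rotz} sends $x$ to $e^{2\pi\im/3}x$ and $\nu$ to $-\nu$, and it turns $g_-$ into $g_+$. So the model data of $(e^{\im\pi/3}\omega^\flat,\eta^\flat,\xi^\flat)$ have the same $x$, $\rho_0$ and $\rho_-\ne0$ as $\mathsf R(x,s)$, and therefore equal $\mathsf R(x,s)$. By \eqref{rot},
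\[
\omega\,\mathcal U(T,\xi,\eta)=\omega^\flat\,\mathcal U(e^{\im\pi}T^\flat,\eta^\flat,\xi^\flat).
\]
Now $\nu^\flat-\nu=\Oh(\xi g_+)$. By \eqref{gbound} and \eqref{gshift}, $\xi^\flat=\xi(1+\Oh(e^{-d|T|}))$, while $Q^\flat-Q$ and $\omega^\flat/\omega-1$ are $\Oh(\xi e^{-d|T|})$. Hence $\eta^\flat=\eta+\Oh(e^{-d|T|})$. By Proposition \ref{leading} and Cauchy's estimates, $\mathcal U$, respectively $1/\mathcal U$, is uniformly Lipschitz near the points concerned. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use two classical theorems, valid for functions with values in a Banach space \cite{Ba,LR}.
\begin{itemize}
\item (Ramis-Sibuya) Let finitely many open sectors cover a punctured neighborhood of $T=\infty$. Suppose that bounded holomorphic functions on them differ by $\Oh(e^{-d|T|})$ on the overlaps. Then they have a common expansion in powers of $1/T$, with remainders at most $C^NN!|T|^{-N}$ on closed subsectors.
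\item (Watson) Suppose that a holomorphic function has such an expansion on a sector $|\arg T-\frac\pi2|\le\frac\pi2+y$, with $y>0$. Then the Borel transform converges near $0$, continues with exponential growth to closed subsectors of $|\arg\zeta+\frac\pi2|<y$, and its Laplace transform is the function.
\end{itemize}
Put $\varepsilon_0=\varepsilon/5$. We may assume that $\mathcal C$ is invariant under $\xi\leftrightarrow\eta$. Take the Banach space of bounded holomorphic functions on a small symmetric neighborhood of $\mathcal C$. Consider $\mathcal U(T,\xi,\eta)$ on $-4\varepsilon_0<\arg T<\pi+4\varepsilon_0$ and $\mathcal U(e^{\im\pi}T,\eta,\xi)$ on $-\pi-4\varepsilon_0<\arg T<4\varepsilon_0$. Both are bounded and holomorphic by Proposition \ref{leading}. Their difference is exponentially small near the positive axis by Lemma \ref{jump}. Near the negative axis it is exponentially small by the same lemma with $\xi$ and $\eta$ exchanged. The two theorems give \eqref{gevrey} and \eqref{borel}, and the first coefficient is $U_0$ by Proposition \ref{leading}.

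The same argument applies to $1/\mathcal U$ on sets free of zeros of $U_0$. Asymptotic expansions are unique, so the coefficients do not depend on $\mathcal C$ and the two series are reciprocal. In particular the $U_n$ are meromorphic. \qed

\subsection{The coefficients}

\begin{prop}\label{unique}
With $\nabla$ as in \eqref{nabla}, the series $\mathbf u=\omega\sum_{n\ge0}U_nT^{-n}$ solves $\nabla^2\mathbf u=x\mathbf u+2\mathbf u^3$. It is the only formal solution of this form with leading coefficient $U_0$ whose coefficients are holomorphic at $\xi=\eta=0$.
\end{prop}

\begin{proof}
The expansion can be differentiated term by term, and $\nabla$ is the $x$-derivative at fixed $s$. This proves the first claim. If $\tilde{\mathbf u}$ is another solution, then $(x,\mathbf u,\nabla\mathbf u)$ and $(x,\tilde{\mathbf u},\nabla\tilde{\mathbf u})$ are formal perturbations of $\Phi$. Both carry $\nabla$ to the Painlev\'e vector field. So they differ by a formal change of variables $\tilde\zz=\zz+\Oh(T^{-1})$ that preserves $x$ and $\nabla$.

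On monomials $\xi^k\eta^l$ the operator $\nabla$ preserves $k-l$ and acts as $\omega(l-k+\Oh(T^{-1}))$. Hence a formal first integral of $\nabla$ depends only on $(T,Q)$. Each of its terms $T^{-n}f(Q)$ is then itself a first integral, hence a multiple of $\nu^{-n}$. Holomorphy at $Q=0$ excludes $n>0$. Therefore $\tilde\nu=\nu+\text{const}$, and $\tilde\omega,\tilde R$ depend only on $(T,Q)$. The equations \eqref{mflow} for $\tilde\xi,\tilde\eta$ now force $\tilde\xi=\xi F_+(T,Q)$ and $\tilde\eta=\eta F_-(T,Q)$. So $\tilde\nu$ vanishes at $Q=0$, which gives $\tilde\nu=\nu$ and $\tilde\omega=\omega$. Then $F_\pm$ are first integrals with leading term $1$, so $F_\pm=1$.
\end{proof}

\section{Covering of all Stokes data -- proof of Theorem \ref{cover}}\label{sec6}

\begin{lem}\label{fund}
Every $(x,u,p)$ with $(x,H)\ne(0,0)$ is mapped by a power of $\mathsf R$ to a point $\Phi(\omega,\xi,\eta)$, of type HM or AS, with $|\xi|,|\eta|\le1$, $|Q|\le e^{-\pi}$ and $0\le\arg T\le\pi$.
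\end{lem}

\begin{proof}
If $H=x^2/4$ take type HM and $Q=0$, and if $H=0$ take type AS and $Q=0$. Otherwise $m^2/M^2\ne0,1,\infty$, so by \eqref{thetas} the pair $(x,H)$ comes from some $(\omega,L)$ of type HM. Write $L=\im\pi\tau$. The substitution $\tau\mapsto\tau+2$ does not change $Q$. By \eqref{dict}, the substitution $\tau\mapsto-2/\tau$ with a rescaling of $\omega$ exchanges the two types and preserves $(x,H)$. The two substitutions generate a Hecke group with fundamental domain $|\Re\tau|\le1$, $|\tau|\ge\sqrt2$. There $\Im\tau\ge1$, so $|Q|\le e^{-\pi}$.

For $Q\ne0$ the elliptic function \eqref{cd} and its derivative parametrize the whole curve $p^2=u^4+xu^2+H$. Moreover $U_0(Q\xi,\eta/Q)=(-1)^jU_0(\xi,\eta)$, and $(\omega,\xi,\eta)\mapsto(-\omega,\eta,\xi)$ changes the sign of $(u,p)$. So we can arrange $|Q|\le|\xi|\le1$, and then $|\eta|\le1$. For $Q=0$ the same conclusion is read off from $U_0(\xi,0)=U_0(0,\xi)$, which equals $\frac12\frac{1-\xi}{1+\xi}$ (HM) or $\frac{-2\im\xi}{1+\xi^2}$ (AS). Finally use \eqref{rotz} to bring $\arg\omega$ into the required interval of length $\frac\pi3$.
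\end{proof}

Along $u(\cdot|s)$ put $r=\max(1,|x|^{1/2},|H|^{1/4})$. The functions $x/\omega^2$ and $H/\omega^4$ of $Q$ have no common zero. So there is an absolute $C_0$ such that $C_0^{-1}r\le|\omega|\le C_0r$ in Lemma \ref{fund} whenever $r>1$. Fix $B=10C_0\ge10$. We first find a regular point $x'$ with
\begin{equation}\label{near}
|u(x')|\le Br(x'),\qquad|x'-x|\le\frac5{Br(x')}.
\end{equation}
If $|u(x)|\le Br(x)$, take $x'=x$. If $x$ is a regular point with $|u|>Br$, use $u$ as the independent variable and let it move radially towards $0$. As long as $|u|\ge Br$ we have $|p|\ge\frac12|u|^2$. Since $\dd x/\dd u=1/p$ and $\dd H/\dd u=-u^2/p$, the solution continues until $|u|=Br$. This happens at some $x'$ with $|x'-x|\le2/|u(x')|$. If $x$ is a pole, start instead from a very close point $x_1$. There $H=\Oh(u)$, so $|u|>Br$, and $|x_1-x|\le2/|u(x_1)|\le2/|u(x')|$. This proves \eqref{near}.

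If $r(x')$ is bounded, then so are $x$, $x'$, $u(x')$ and $p(x')$, and hence so is $s$. Thus $r(x')$ is large when $\mathsf N$ is large. Apply Lemma \ref{fund} at $x'$. By \eqref{near}, $|U_0|\le BC_0$ at the resulting point, so it lies in a fixed compact subset of $\mathcal W$ free of poles. Proposition \ref{direct} gives a point within $\Oh(T^{-1})$ of it whose model data are $\mathsf R^k(x',s)$. Follow the model flow to $\mathsf R^k(x,s)$. By \eqref{near} this takes $|w|\le\frac12+o(1)$. By \eqref{flow} we arrive at a point with
\[
|\xi|,|\eta|\le e^{1/2}+o(1)<2,\qquad|Q|\le e^{-\pi}+o(1)<\tfrac1{23},\qquad-\varepsilon_0\le\arg T\le\pi+\varepsilon_0.
\]
Finally, \eqref{model} and \eqref{gbound} give $|x|^{3/2}\le C|T|$ and $\|s\|\le e^{C|T|}$. Hence $|T|\ge d\,\mathsf N$. \qed

\section{Real transition analysis}\label{sec7}

\subsection{Proof of Corollary \ref{cor1}}
Take the real configuration with the given $x$ and $\kk$. Then $I=v$, $J=-\pi tV$ and $a=\sqrt{-x/2}\,(1-\kk)/\sqrt{1+\kk^2}$. At $\kk=\sqrt2-1$ both values of $Q$ in \eqref{dict} equal $e^{-\sqrt2\pi}<\frac1{23}$. In the two cases below $|T|\asymp t$, and $t$ is large because $V$ is bounded.

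Let $\kk\ge\sqrt2-1$, and use type AS. Then $e^{2\pi\im\nu}=e^{-v}=\rho_0$. By \eqref{gLambda},
\[
\eta=\rho_-/g_-=\im s_1\,Q^{1/2}e^{-\im J}\Lambda\Big(\frac v{2\pi\im}\Big),
\]
and $\xi=\bar\eta$ by the mirror symmetry. As $\xi\eta=Q$, we get $\eta=Q^{1/2}e^{\im\chi}$. In \eqref{cd} this means $\omega w=\im\chi$, that is, $bw=2\chi K(\kk_1)/\pi$. Theorem \ref{main} with $N=1$ gives the claim.

Let $\kk\le\sqrt2-1$, and use type HM. Mark the parameters of the real configuration with a star, so that $\nu_*=t|V|\asymp tQ_*$ and $S_*=v\ge dt$. Choose a sign and $\nu$ with $e^{\im\pi\nu}=\pm\im s_1$ and $|\Re\nu-\nu_*|\le\frac12$. Then $\Im\nu=\Oh(e^{-dt})$. We solve \eqref{model} for the data $(x,\pm s)$ with this $\nu$. We have $\partial_\nu S=L$, $\partial_\nu L=\Oh(1/\nu_*)$ and $\Lambda(\nu)=1+\Oh(1/\nu_*)$. So \eqref{gLambda} gives, with $y=\Re\nu-\nu_*$,
\[
\xi=Q_*^{\frac12+y}\big(1+\Oh(1/\nu_*)\big),\qquad\eta=Q_*^{\frac12-y}\big(1+\Oh(1/\nu_*)\big).
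\]
The main terms lie in $[0,1]$, away from the poles. By Theorem \ref{main} and \eqref{cd},
\[
u(x|s)=\pm a\,\mathrm{cd}\big(2yK(\kk_1),\kk_1\big)+\Oh\big(\sqrt{-x}/\nu_*\big).
\]
Modulo $2\pi$, the number $\chi$ equals $\pi y+\Oh(1/t)$ for the upper sign and $\pi y+\pi+\Oh(1/t)$ for the lower sign. The function $\mathrm{cd}$ changes sign under a shift by $2K(\kk_1)$, and its derivative is bounded on the real axis. Since $K(\kk_1)/t=\Oh(|L_*|/t)=\Oh(1/\nu_*)$, the claim follows. \qed

\subsection{Proof of Corollary \ref{cor2}}
At fixed $x$, the parameter $\nu$ increases with $Q\in[0,\frac1{23}]$, by Lemma \ref{coord}. So $(\omega_n,Q_n)$ is unique. By \eqref{dS} we have $\partial_\nu\ln(\Gamma(1+\nu)g_+)=\ln R+\Oh(1/t)$. Hence
\[
Q_n\Theta_n/\Theta_{n-1}=1+\Oh(1/t),\qquad n\ge1.
\]
Thus the $\Theta_n$ increase, and $|\xi|\le1$ and $|\eta|\le1+\Oh(1/t)$. For the largest admissible $n$, \eqref{gLambda} and \eqref{dict} give $-\ln\Theta_n=t\varkappa+\Oh(1)$, where $\varkappa<\frac23\sqrt2$ is the value in \eqref{kV} for the modulus with nome $\frac1{25}$. This proves the last statement of the corollary.

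Suppose that $\rho_+=1-|s_1|^2\ne0$. The cubic in \eqref{stokes} reads $2\Re s_1=s_2\rho_+$, so $s_1=\im\epsilon+\Oh(\rho_+)$. Hence the data $-\epsilon(-1)^ns$ have $\rho_0=e^{\im\pi\nu}$ with $\nu=n+\Oh(\rho_+)$. Here $|\rho_+|\le\Theta_n\le e^{-dt}$ by \eqref{gbound}. By \eqref{gshift}, the exact solution of \eqref{model} with this $\nu$ has first parameter $\omega_n(1+\Oh(e^{-dt}))$ and second parameter $\xi(1+\Oh(e^{-dt}))$. Its third parameter is
\[
\frac{Q_n+\Oh(\rho_+)}{\xi}\big(1+\Oh(e^{-dt})\big)=\eta+\Oh(e^{-dt}),
\]
because $\rho_+/\xi=\Theta_n$. Theorem \ref{main} gives the expansion. The case $\rho_+=0$ follows by continuity, with $s_2$ fixed. \qed

\appendix
\section{Identities for elliptic integrals and Jacobi functions}\label{appA}

The classical formul\ae\ used here are in \cite[Chapters 19, 20 and 22]{N}. For the theta constants of nome $Q$ one has $X=\vartheta_2^4+\vartheta_3^4$. If $Q$ is the nome of the modulus $\kk$, then $\vartheta_3^2=2K/\pi$ and $\vartheta_2^2=\kk\vartheta_3^2$. Landen's transformation gives $K(\kk_1)=bK'/(2M)$ and $K'(\kk_1)=bK/M$. So in \eqref{dict}, $Q$ is the nome of $\kk$ for type HM and of $\kk_1$ for type AS, and
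\begin{equation}\label{thetas}
\text{HM:}\quad(M,m)=\tfrac12\omega\,(\vartheta_3^2,\vartheta_2^2),\qquad\qquad\text{AS:}\quad(b,a)=-\im\omega\,(\vartheta_3^2,\vartheta_2^2).
\end{equation}
In both cases $x=-c\omega^2X$. Let $\xi,\eta=e^{L/2\mp\omega w}$. The Fourier series of $\mathrm{cd}(bw,\kk_1)=\mathrm{nd}(\im bw,\kk_1')$ give
\[
\frac a\omega\,\mathrm{cd}(bw,\kk_1)=\frac12+\sum_{n\ge1}(-1)^n\frac{\xi^n+\eta^n}{1+Q^n}\quad\text{(HM)},\qquad\frac a\omega\,\mathrm{cd}(bw,\kk_1)=-2\im\sum_{n\ge0}(-1)^n\frac{\xi^{2n+1}+\eta^{2n+1}}{1-Q^{2n+1}}\quad\text{(AS)}.
\]
Expanding the denominators and summing over $n$ yields \eqref{cd}.

For type HM, differentiate $X=(1+\kk^2)(2K/\pi)^2$, using $\frac{\dd L}{\dd\kk}=\frac{\pi^2}{2\kk\kk'^2K^2}$ and $\frac{\dd K}{\dd\kk}=\frac{E-\kk'^2K}{\kk\kk'^2}$. The result is
\[
QX'=\frac{16K^3}{\pi^4}\big[(1+\kk^2)E-(1-\kk^2)K\big],
\]
which is $\pi\nu=J$. Legendre's relation $EK'+E'K-KK'=\frac\pi2$ then gives $S=\nu L-\frac23\omega x=I$.

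The passage from type HM to type AS is $(\omega,L)\mapsto(-\im\pi\omega/L,\,2\pi^2/L)$. Equating the two expressions for $x$ gives $X(e^{2\pi^2/L})=\frac{L^2}{2\pi^2}X(e^L)$, and differentiation gives $\dot X(e^{2\pi^2/L})=-\frac{L^3}{4\pi^4}\phi(L)$. This identity, at $L$ and at $2\pi^2/L$, says that $2\pi\nu_{\mathrm{AS}}=\im S_{\mathrm{HM}}$ and $S_{\mathrm{AS}}=\im\pi\nu_{\mathrm{HM}}$. This completes the proof of \eqref{dict}.

\section{An inequality for the dual period}

\begin{lem}\label{num}
For $|Q|\le\frac1{23}$ we have $|X'/24-1|<\frac18$ and $|QX''/X'|<\frac15$. If also $|\Im L|\le\pi$, then $\Re\phi\ge\frac1{50}$.
\end{lem}

\begin{proof}
We have $\varsigma(1)=\varsigma(2)=\varsigma(4)=1$, $\varsigma(3)=4$ and $\varsigma(n)\le n^2$. The first two bounds follow by estimating term by term. For the third, write $L=-\ell+\im y$, with $\ell\ge\ell_0=\ln23$ and, by symmetry, $0\le y\le\pi$. Then
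\[
\Re\phi=2-24\sum_{n\ge1}\varsigma(n)e^{-n\ell}f_n,\qquad f_n=(n\ell-2)\cos ny+ny\sin ny.
\]
At $\ell=\ell_0$ we have $\partial_yf_1=\sin y\,(y\cot y-\ell_0+3)$, with $0<\ell_0-3<0.14$. So $f_1$ is largest at a point of $[1.4,\frac\pi2]$. Since $\cos y+y\sin y\le\frac\pi2$, there $f_1\le\frac\pi2+0.14\cos1.4<1.6$. Hence $f_1\le1.6+\ell-\ell_0$ in general. Next, $y\sin2y\le1-\cos2y$ gives $f_2\le2\ell-2$. For $n\ge3$ we use $f_n\le n\sqrt{\ell^2+\pi^2}$. After multiplication by $e^{-n\ell}$ all these bounds decrease in $\ell$. At $\ell=\ell_0$ the terms $n=1$, $n=2$ and $n\ge3$ contribute less than $1.67$, $0.20$ and $0.11$ respectively.
\end{proof}

The function $\phi$ is bounded and uniformly continuous for $|Q|\le\frac12$ and $|\Im L|\le2\pi$. So Lemma \ref{num} implies \eqref{pos} for small $\varepsilon$.

\begin{thebibliography}{99}
\bibitem{AS} M. Ablowitz and H. Segur, Asymptotic solutions of the Korteweg-de Vries equation, Stud. Appl. Math. 57 (1977), 13--44.
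\bibitem{ALM} M. Alameddine, S. Laub and O. Marchal, Borel summation, exact WKB and the direct monodromy problem for the six Painlev\'e equations, arXiv:2612.07304.
\bibitem{BSSV} S. Baldino, R. Schiappa, M. Schwick and R. Vega, Resurgent Stokes data for Painlev\'e equations and two-dimensional quantum (super) gravity, arXiv:2203.13726.
\bibitem{Ba} W. Balser, \emph{Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations}, Springer, 2000.
\bibitem{B1} T. Bothner, Transition asymptotics for the Painlev\'e II transcendent, Duke Math. J. 166 (2017), 205--324; arXiv:1502.03402.
\bibitem{B2} T. Bothner, From gap probabilities in random matrix theory to eigenvalue expansions, arXiv:1509.07159.
\bibitem{BB} T. Bothner and R. Buckingham, Large deformations of the Tracy-Widom distribution I. Non-oscillatory asymptotics, arXiv:1702.04462.
\bibitem{Bo} P. Boutroux, Recherches sur les transcendantes de M. Painlev\'e et l'\'etude asymptotique des \'equations diff\'erentielles du second ordre, Ann. Sci. \'Ecole Norm. Sup. 30 (1913), 255--375.
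\bibitem{BS} T. Bridgeland and I. Smith, Quadratic differentials as stability conditions, Publ. Math. IH\'ES 121 (2015), 155--278.
\bibitem{CC} O. Costin and R. Costin, On the formation of singularities of solutions of nonlinear differential systems in antistokes directions, Invent. Math. 145 (2001), 425--485.
\bibitem{DZ} P. Deift and X. Zhou, Asymptotics for the Painlev\'e II equation, Comm. Pure Appl. Math. 48 (1995), 277--337.
\bibitem{FN} H. Flaschka and A. Newell, Monodromy- and spectrum-preserving deformations I, Comm. Math. Phys. 76 (1980), 65--116.
\bibitem{FIKN} A. Fokas, A. Its, A. Kapaev and V. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann-Hilbert Approach}, Amer. Math. Soc., 2006.
\bibitem{GMN} D. Gaiotto, G. Moore and A. Neitzke, Wall-crossing, Hitchin systems, and the WKB approximation, Adv. Math. 234 (2013), 239--403.
\bibitem{HM} S. Hastings and J. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg-de Vries equation, Arch. Rational Mech. Anal. 73 (1980), 31--51.
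\bibitem{ILTZ} N. Iorgov, O. Lisovyy, N. Tamarin and Yu. Zhuravlov, Painlev\'e II connection problem revisited, arXiv:2610.28227.
\bibitem{IK} A. Its and A. Kapaev, The nonlinear steepest descent approach to the asymptotics of the second Painlev\'e transcendent in the complex domain, arXiv:nlin/0108054.
\bibitem{K} A. Kapaev, Global asymptotics of the second Painlev\'e transcendent, Phys. Lett. A 167 (1992), 356--362.
\bibitem{LR} M. Loday-Richaud, \emph{Divergent Series, Summability and Resurgence II}, Lecture Notes in Math. 2154, Springer, 2016.
\bibitem{N} F. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.
\bibitem{St} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.
\bibitem{TW} C. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994), 151--174.
\end{thebibliography}

\end{document}
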